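# Learning Mixtures of Low-dimensional Measures under Unknown, Component-specific Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite mixtures in $\mathbb R^D$ in which each component is an unknown continuous distribution on an affine space of dimension at most $d$, convolved with a noise distribution that is also unknown and varies between components. The noise need only have independent coordinates and a characteristic function that vanishes on no open set. This is the fully nonparametric mixture of factor analyzers. We prove that it is identifiable when $D\ge 2d+1$ and the directions of the affine spaces are in general position. The number of components, the weights, the directions and, up to translation, all latent and noise distributions are then determined. The bound on $D$ does not depend on the number of components, and a single Gaussian factor model already requires it. We also prove an inverse bound whose constant is free of $D$. It yields the minimax rate $\sqrt{(\log D)/n}$ for the factor loadings, and posterior contraction under a prior mass condition alone. The weights, in contrast, admit no uniform polynomial rate.

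## 1. Introduction

A mixture of factor analyzers (McLachlan, Peel and Bean, 2003) describes a population by a few groups, each lying near its own low-dimensional affine space. The factors and the noise are usually taken to be Gaussian, so that identifiability of the groups is inherited from Gaussian mixtures. One would like to know whether the groups and their affine spaces are features of the data or artifacts of this assumption.

Chakraborty and Nguyen (2026) approached this question through the model

$$P=\sum_{k=1}^K\pi_k\,G_k\star Q_k,\tag{1}$$

where $G_k$ is an arbitrary continuous distribution on an affine space and $Q_k$ is the noise. They proved identifiability when the $Q_k$ belong to a known, totally ordered family, such as the isotropic Gaussians. This excludes even the general diagonal Gaussian noise of the classical model. Their estimation rates require isotropic Gaussian noise and that each $G_k$ be a linear image of a known distribution. They left open the rate when the latent distribution is unknown.

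In the first part of this paper we treat both $G_k$ and $Q_k$ as unknown. Two extreme cases suggest that this should be costly. A single Gaussian factor model with $d$ factors needs $2d+1$ coordinates to be identifiable for all parameter values (Anderson and Rubin, 1956). A mixture of $K$ unknown product measures, which has no factors at all, needs $2K-1$ coordinates in the worst case (Vandermeulen and Scott, 2019). We show that the second requirement disappears when the components have continuous factors pointing in different directions. Then $2d+1$ coordinates suffice for every $K$ and every admissible choice of distributions. For instance, three noisy measurements identify a mixture of any number of lines in general position, together with all the latent and noise laws.

In the second part we show that the loadings can be estimated at the parametric rate, although every distribution in the model is an infinite-dimensional nuisance parameter.

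Both parts rest on one device. We split the coordinates into two sets and form a linear combination of the characteristic function over a finite grid in the first set. A dimension count provides a combination that removes all components but one. Its coefficients do not depend on the second set, which therefore acts as an instrument and shows that the remaining component survives. Removing ridge functions by finite differences goes back to the Darmois–Skitovich theorem (see Kagan, Linnik and Rao, 1973), and Liu and Moitra (2021) remove Gaussian mixture components with differential operators. Our dimension count resembles the usual proof of the Ore condition for algebras of polynomial growth. It is what allows unknown noise laws and any number of components.

The main contributions are the identifiability theorem with its sharp dimension bound (Theorem 1 and Proposition 1), the inverse bound (Theorem 2), and the resulting minimax and posterior rates (Theorems 3 and 4). Section 2 defines the model and reviews related work. Section 3 treats identifiability and Section 4 treats estimation. Proofs are in the appendices.

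### Notation

Write $[D]=\{1,\dots,D\}$. For $S\subset[D]$, let $\mathbb R^S$ be the space of vectors supported on $S$, let $x_S$ be the projection of $x$ onto it, and put $V_S=\{x_S:x\in V\}$. We say that $S$ *determines* a linear subspace $V$ if $x\mapsto x_S$ is injective on $V$. Equivalently, $\mathbb R^S+V^\perp=\mathbb R^D$. For a measure $\mu$, we write $\hat\mu(t)=\int e^{\mathrm it\cdot x}\mu(dx)$ for its Fourier transform, $z+\mu$ for its translate, and $p\mu$ for the measure with density $p$ with respect to $\mu$.

## 2. Model

Fix a partition of $[D]$ into blocks, called *views*. The main case is the partition into single coordinates.

**Definition 2.1.** A probability measure $Q$ on $\mathbb R^D$ is *admissible noise* if the views are independent under $Q$ and the zero set of $\hat Q$ has empty interior.

The second condition is needed even for deconvolution with known noise. It holds if $Q$ has an exponential moment or is infinitely divisible. No density, moment or symmetry is assumed.

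**Definition 2.2.** A *representation* of $P$ is an identity (1) in which $\pi_k>0$, each $Q_k$ is admissible noise, and $G_k$ is a probability measure on an affine space $a_k+V_k$. We call $G_k$ *continuous* if it is absolutely continuous with respect to Lebesgue measure on $a_k+V_k$. Two representations are *equivalent* if they have the same number of components and, after relabelling,

$$\pi_k'=\pi_k,\qquad V_k'=V_k,\qquad G_k'=z_k+G_k,\qquad Q_k'=-z_k+Q_k$$

for some vectors $z_k$.

The translations are unavoidable. They vanish if the noise laws are required to have mean zero or to be symmetric.

### 2.1 Related Models

*Nonparametric mixtures.* When every $V_k=\{0\}$, (1) is the conditionally independent mixture of Hall and Zhou (2003) and Allman, Matias and Rhodes (2009). Three views identify it under linear independence conditions on the unknown laws. Our components have dependent views, and we impose no such conditions. Aragam et al. (2020) assume separated components, whereas ours may overlap. Semnani, Usevich and Robeva (2026) study identifiability from moments for mixtures of independent component models. Kitamura and Laage (2018) treat mixtures of regressions with covariates observed without error.

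*Deconvolution with unknown noise.* The case $K=1$ is classical; see Reiersøl (1950), Kotlarski (1967) and Evdokimov and White (2012). Gassiat, Le Corff and Lehéricy (2022) identify a light-tailed signal under unknown noise with two independent blocks. Their setting corresponds to (1) with all $Q_k$ equal. Otherwise (1) is not a convolution.

*Spectral identification.* Hu and Schennach (2008) identify a general latent variable from three measurements under injectivity conditions. Such conditions fail here. With $d=1$ and $K=2$, the map from signed latent laws to the law of coordinate $j$ is $(\mu_1,\mu_2)\mapsto\mu_1\star Q_{1,j}+\mu_2\star Q_{2,j}$. Its kernel contains $(Q_{2,j},-Q_{1,j})$.

*Subspace estimation.* González-Sanz et al. (2025) estimate the equations of algebraic sets, including unions of affine spaces, at rate $n^{-1/2}$. They assume a single, known Gaussian noise law.

## 3. Identifiability

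### 3.1 Identifiability with unknown noise

Fix two nonempty sets $I_1,I_2$, each a union of views, with $I_1\cup I_2=[D]$.

**Assumption A.** For $I=I_1$ and for $I=I_2$:

1. each $V_k$ is determined by $I^c$, and by $I\setminus b$ for every view $b\subset I$;
2. the subspaces $(V_1)_I,\dots,(V_K)_I$ are distinct.

The first condition is a form of the Anderson–Rubin row deletion condition. The second is the only relation required between components. Neither involves the latent or noise laws.

**Example 1** (independent coordinates). Let $D\ge2d+1$, and call the first $2d+1$ coordinates *anchors*. Say that $V_1,\dots,V_K$ are in *general position* if any $d$ anchors determine each $V_k$, and the projections of the $V_k$ onto any $d+1$ anchors are distinct. Assumption A then holds with

$$I_1=[D]\setminus\{d+2,\dots,2d+1\},\qquad I_2=\{d+1,\dots,2d+1\}.$$

The other coordinates are unrestricted. For every $K$, almost all subspaces of dimensions between $1$ and $d$ are in general position.

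**Example 2** (three views). Let there be three views $b_1,b_2,b_3$, each of size at least $d$. The noise may be arbitrarily dependent within a view. With $I_1=b_1\cup b_2$ and $I_2=b_2\cup b_3$, Assumption A again holds for almost all subspaces of dimensions between $1$ and $d$.

**Theorem 1.** *Consider two representations of the same distribution, with $K$ and $K'$ components. Suppose that the first has continuous latent measures and satisfies Assumption A.*

1. *If the second also has continuous latent measures and satisfies Assumption A, then the two are equivalent.*
2. *Suppose that $\dim V_k=d$ for all $k$, and that the second representation is arbitrary subject to $\dim V'_l\le d$ for all $l$. Then $K'\ge K$, and the two are equivalent if $K'=K$.*

Part 1 allows different and unknown dimensions, as well as intersecting and nested spaces. In part 2 the competing representation may have discrete latent measures and degenerate subspaces.

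The proof is in Appendix A. Its core is visible for $d=1$ and $D=3$. The characteristic function of component $k$ has the form

$$q_{k1}(t_1)\,q_{k2}(t_2)\,q_{k3}(t_3)\,g_k(\beta_k\cdot t).$$

Along a suitable direction in the $(t_1,t_2)$-plane, the last two factors are constant. On a grid generated by these directions, each unwanted component therefore imposes only a small fraction of linear constraints on the coefficients, and the constraints do not involve $t_3$. Some nonzero combination removes all these components. If it also removed component 1, then varying $t_3$ would show that $g_1$ solves a difference equation with constant coefficients. This would place $G_1$ on the zeros of a trigonometric polynomial, contrary to continuity.

### 3.2 Sharpness of the conditions

**Proposition 1.** *Let the views be single coordinates.*

1. *Let $d<D\le 2d$ and let $V$ be any $d$-dimensional subspace. There are continuous Gaussian laws $G$ on $V$ and $G'$ on a $(D-d)$-dimensional subspace $V'\neq V$, and diagonal Gaussian laws $Q,Q'$, such that $G\star Q=G'\star Q'$. If $D=2d$ and any $d$ coordinates determine $V$, the same is true of $V'$.*
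2. *Let $1\le d<D\le 2K-2$. Some distribution has two inequivalent $K$-component representations, each with mean-zero noise and continuous latent measures on distinct parallel affine spaces of dimension $d$.*

Thus $2d+1$ is the exact threshold for identifiability under all latent and noise laws. Part 2 shows that distinct affine spaces, which suffice in Chakraborty and Nguyen (2026), no longer suffice when the noise is unknown. Their theorem also covers smaller $D$ and some noise with dependent coordinates, so Theorem 1 does not contain it. Continuity cannot simply be dropped either, since four generic atoms can be paired into two lines in three ways.

## 4. Convergence Rates of Parameter Estimates

From now on the noise has independent coordinates, $K$ and $d\ge1$ are fixed, and $D\ge2d+1$ may grow with the sample size.

### 4.1 Parametrization and Metric

With probability $\pi_k$, an observation is

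$$X=a_k+B_kY+\varepsilon,\qquad Y\sim H_k,\qquad \varepsilon\sim Q_{k,1}\otimes\dots\otimes Q_{k,D},$$

with $Y\in\mathbb R^d$ independent of $\varepsilon$. We normalize the top $d\times d$ block of $B_k$ to be the identity and the first $d$ entries of $a_k$ to be zero. The column space of $B_k$ is $V_k$, and $B_{k,j}\in\mathbb R^d$ denotes its $j$th row. Write $\psi$ for the collection of all parameters and $P_\psi$ for the law of $X$.

Fix $L\ge1$, $0<\kappa\le1/K$, and the following nonempty sets:

- a weakly compact set $\mathcal Q$ of laws on $\mathbb R$ whose characteristic functions vanish on no interval;
- a set $\mathcal H$ of laws on $\mathbb R^d$, compact in the Wasserstein distance $W_1$, and a closed subset $\mathcal H_0$ of absolutely continuous laws;
- a compact set $\mathcal B$ of $K$-tuples of normalized $(2d+1)\times d$ matrices, with entries in $[-L,L]$ and column spaces in general position.

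For example, $\mathcal Q$ may consist of all laws with $\int e^{|x|/L}dQ\le L$ together with the centered Cauchy laws of scale at most $L$. One may take for $\mathcal H$ all laws with second moment at most $L$, and for $\mathcal H_0$ those that also have density at most $L$.

Let $\Psi$ be the set of parameters with $H_k\in\mathcal H$, $Q_{k,j}\in\mathcal Q$, and all entries of $a_k,B_k$ in $[-L,L]$. Zero weights are allowed. Let $\Psi_0\subset\Psi$ be the subset on which $\pi_k\ge\kappa$, $H_k\in\mathcal H_0$, and the anchor rows of $(B_1,\dots,B_K)$ form an element of $\mathcal B$. Both sets are compact. Our loss is

$$\rho(\psi,\psi')=\min_\tau\max_{k,j}|B_{k,j}-B'_{\tau(k),j}|,$$

where $\tau$ ranges over permutations of $[K]$. The loss $\rho_+$ is defined in the same way with $|a_{k,j}-a'_{\tau(k),j}|$ added inside the maximum.

For a signed measure $\mu$, put

$$\|\mu\|_S^2=\int_{\mathbb R^S}|\hat\mu(t)|^2\,N_S(dt),\qquad \|\mu\|_*=\max_{j\in[D]}\|\mu\|_{[2d+1]\cup\{j\}},$$

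where $N_S$ is the standard Gaussian law on $\mathbb R^S$.

### 4.2 Inverse Bound

Inverse bounds transfer closeness of distributions to closeness of parameters (Nguyen, 2013; Ho and Nguyen, 2016). The following one is uniform over all the unknown laws.

**Theorem 2.** *There is a constant $C$, depending only on $K,d,L,\kappa,\mathcal Q,\mathcal H,\mathcal H_0,\mathcal B$, such that for all $D\ge2d+1$, $\psi\in\Psi_0$ and $\psi'\in\Psi$,*

$$\rho(\psi,\psi')\le C\,\|P_\psi-P_{\psi'}\|_*\le 2C\,d_{\rm TV}(P_\psi,P_{\psi'}).$$

*If all laws in $\mathcal Q$ are symmetric about zero, the same holds for $\rho_+$.*

*Proof sketch.* By Theorem 1 and compactness, it suffices to compare nearby parameters. We remove one component of $\psi'$ with a two-point difference, and all other components of both mixtures with the grid combination. What remains is a transform of the matching component of $\psi$, and its size is at least proportional to the error in the loadings. The other components are removed exactly, so no rate for the nuisance parameters is needed. The full proof is in Appendix B.1.

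### 4.3 Minimax and Posterior Contraction Rates

Let $\mathbb P_n$ be the empirical measure of $n$ independent observations. Let $\hat\psi$ be a measurable minimizer of $\|P_\psi-\mathbb P_n\|_*$ over $\Psi$. This is a kernel minimum distance estimator of the kind studied by Chérief-Abdellatif and Alquier (2022).

**Theorem 3.**

1. *For every $\psi\in\Psi_0$ and $x>0$, with probability at least $1-e^{-x}$,*
$$\rho(\hat\psi,\psi)\le 2C\,\frac{1+\sqrt{2(x+\log D)}}{\sqrt n}.$$
*For symmetric noise the same holds for $\rho_+$.*
2. *For fixed $D$ and $\psi\in\Psi_0$, the estimator is strongly consistent, up to relabelling, for the weights. It is also strongly consistent in the weak topology for $H_k$ and $Q_{k,j}$, up to translation.*
3. *Suppose that $N(0,1)\in\mathcal Q$ and that $\mathcal H_0$ contains a law with a finite second moment. There is $c>0$, free of $n$ and $D$, such that for $D\ge2d+2$ and $n\ge\log D$,*
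$$\inf_{\tilde\psi}\sup_{\psi\in\Psi_0}\mathbb E_\psi\,\rho(\tilde\psi,\psi)\ge c\sqrt{(\log D)/n}.$$

The lower bound is proved with all latent and noise laws known. Not knowing them therefore changes the minimax risk for the loadings only by a constant factor. The weights behave differently, because affine spaces may cross.

**Proposition 2.** *Let $d=1$, $K=2$ and $\kappa\le3/8$, and fix $D$. Suppose that $N(0,1)\in\mathcal Q$ and that $\mathcal H_0$ contains all densities on $[-1,1]$ bounded by $1$. For large $n$, the minimax absolute error for $\min(\pi_1,\pi_2)$ over $\Psi_0$ is at least a constant times $(\log\log n/\log n)^2$.*

Finally, the weak norm in Theorem 2 provides tests without any entropy condition.

**Theorem 4.** *Suppose that the laws in $\mathcal Q$ have densities. Let $\psi_0\in\Psi_0$, and let $\Pi$ be a prior on $\Psi$ such that*

$$\Pi\big(\mathrm{KL}(P_{\psi_0}\|P_\psi)\le\epsilon_n^2\big)\ge e^{-n\epsilon_n^2},\qquad n\epsilon_n^2\ge\log D.$$

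*Then for every $M_n\to\infty$,*

$$\Pi\big(\rho(\psi,\psi_0)>M_n\epsilon_n\mid X_1,\dots,X_n\big)\to0$$

*in $P_{\psi_0}$-probability. For symmetric noise the same holds for $\rho_+$.*

The prior need not enforce continuity or general position. In particular, the $H_k$ may have Dirichlet process priors on a ball. The rate is set by the prior mass, and for rich noise priors it can be slower than the rate in Theorem 3.

## 5. Conclusion

The components of a mixture of factor analyzers are determined by low-dimensional geometry and independence of the noise. No parametric form is needed, and the required number of coordinates is the same as for one Gaussian component. The loadings are estimable at the parametric rate.

Several questions remain. The constant in Theorem 2 comes from a compactness argument, and we do not know how it grows with $K$ and $d$. We give no efficient algorithm for $\hat\psi$. For the latent and noise laws we prove only consistency. It is also open whether the second part of Assumption A can be weakened to distinctness of the $V_k$ themselves.

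## Appendix A. Proofs in Section 3

### A.1 Negligible functions

Absorb $a_k$ into $Q_k$, so that $G_k$ lives on $V_k$. The characteristic function of (1) is then a sum of *terms*

$$F_k=\pi_kg_kq_k,\qquad g_k=\hat G_k,\quad q_k=\hat Q_k.$$

The function $g_k$ is invariant under translation by $V_k^\perp$.

Fix a union of views $I$, its complement $J$, and a subspace $V$ determined by $J$. We have $q_k(t)=q_k(t_I)q_k(t_J)$, and each factor is continuous and nonzero on a dense open set.

Call a function on $\mathbb R^D$ *negligible* if it is a finite sum of functions $w(t_I)\Phi(t)$, where each $\Phi$ is invariant under translation along some line $\mathbb Ru$ with $u\in\mathbb R^I\setminus V^\perp$. We use two immediate facts.

- Negligible functions form a vector space. It is closed under translation and under multiplication by functions of $t_I$ or of $t_J$.
- A term $F_k$ with $(V_k)_I\not\supset V_I$ is negligible. Indeed, take $w=q_k(t_I)$ and a vector $u\in\mathbb R^I$ orthogonal to $(V_k)_I$ but not to $V_I$.

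**Lemma A.1.** *Given finitely many negligible functions and a nonempty open set $O\subset\mathbb R^I$, there are finitely many points $\gamma_\xi\in O$ with distinct orthogonal projections onto $V$, and complex numbers $c_\xi$, not all zero, such that each of the functions $R$ satisfies*

$$\sum_\xi c_\xi R(\gamma_\xi+y)=0\qquad\text{for all }y\in\mathbb R^J.$$

*Proof.* List all the summands as $w_l\Phi_l$, with directions $u_l$, for $l=1,\dots,m$. For $t\in O$ and $s\in\mathbb R^m$, put

$$\gamma_\xi=t+\sum_{l=1}^m\xi_ls_lu_l,\qquad \xi\in\{0,\dots,m\}^m.\tag{2}$$

For $\xi\ne\xi'$, the projection of $\gamma_\xi-\gamma_{\xi'}$ onto $V$ is a nonzero linear function of $s$. Hence there are arbitrarily small $s$ for which all the projections are distinct. Choose one for which all the points lie in $O$.

The value $\Phi_l(\gamma_\xi+y)$ does not depend on $\xi_l$. It is therefore enough to solve

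$$\sum_{\xi_l=0}^m c_\xi\,w_l(\gamma_\xi)=0\quad\text{for every }l\text{ and every }(\xi_{l'})_{l'\ne l}.\tag{3}$$

These are $m(m+1)^{m-1}$ homogeneous linear equations in $(m+1)^m$ unknowns, and they do not involve $y$. So they have a nonzero solution. ∎

**Lemma A.2.** *Let $\mu$ be a finite signed measure on $V$. Let $w$ be continuous and not identically zero on $\mathbb R^I$, and let $\varphi$ be nonzero on a dense subset of $\mathbb R^J$. If $w(t_I)\varphi(t_J)\hat\mu(t)$ is negligible, then $\mu$ is singular with respect to Lebesgue measure on $V$.*

*Proof.* Apply Lemma A.1 with $O=\{w\neq0\}$, and put $p(x)=\sum_\xi c_\xi w(\gamma_\xi)e^{\mathrm i\gamma_\xi\cdot x}$. Then $\varphi\,\widehat{p\mu}=0$ on $\mathbb R^J$. By continuity, $\widehat{p\mu}$ vanishes on $\mathbb R^J$, and hence on $\mathbb R^J+V^\perp=\mathbb R^D$. Thus $p\mu=0$.

On $V$, the function $p$ is a nontrivial combination of distinct characters. It is therefore analytic and not identically zero. Its zero set is Lebesgue null and carries $\mu$. ∎

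### A.2 Matching one component

**Lemma A.3.** *Suppose that $\sum_kF_k=\sum_lF'_l$, and write $F_1=F=\pi gq$, with space $V$ and laws $G,Q$. Assume that $G$ is continuous, that $V$ satisfies the first part of Assumption A, and that $(V_k)_I\not\supset V_I$ for all $k\ne1$ and $I\in\{I_1,I_2\}$.*

*(a) For each $I\in\{I_1,I_2\}$, some index $l$ satisfies $(V'_l)_I\supset V_I$.*

*(b) Suppose that for each $I$ this index is unique and $\dim V'_l\le\dim V$. Then there is $l$ with $V'_l=V$ such that, after opposite translations of $G'_l$ and $Q'_l$, we have $Q'_l=Q$ and $\pi G$ is the absolutely continuous part of $\pi'_lG'_l$.*

*Proof.* If (a) failed, all terms other than $F$ would be negligible, and so would $F$. Lemma A.2 would then make $G$ singular, a contradiction.

For (b), take $I=I_1$, and let $F'=\pi'g'q'$ be the term given by (a), with space $V'$. Since $I$ determines $V$ and $\dim V'\le\dim V$, we have $V'_I=V_I$. All other terms are negligible, so $F-F'$ is negligible.

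For $h\perp V'$, the operator $R\mapsto q'(t)R(t+h)-q'(t+h)R(t)$ preserves negligibility and annihilates $F'$. Consequently

$$R_h(t):=q'(t)q(t+h)g(t+h)-q'(t+h)q(t)g(t)\quad\text{is negligible for every }h\perp V'.\tag{4}$$

**Step 1: the noise on $I$.** Let $h\in\mathbb R^I\cap V^\perp=\mathbb R^I\cap V'^\perp$. Then $R_h(t)=w(t_I)\,q(t_J)q'(t_J)\,g(t)$, where

$$w(t)=q'(t)q(t+h)-q'(t+h)q(t).$$

Lemma A.2 forces $w\equiv0$ on $\mathbb R^I$.

For a view $b\subset I$, let $\Omega_b\subset\mathbb R^b$ be the dense open set on which $qq'\neq0$. The ratio $r=q'/q$ is defined on the product of these sets and factorizes over the views. We have shown that $r(t+h)=r(t)$ whenever both sides are defined.

Fix a view $b\subset I$ and $s\in\mathbb R^b$. Since $I\setminus b$ determines $V$, there is $h\in\mathbb R^I\cap V^\perp$ with $h_b=s$. Freeze the variable of each other view $b'\subset I$ at a point of $\Omega_{b'}\cap(\Omega_{b'}-h_{b'})$. This gives a constant $\chi(s)\neq0$ such that

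$$r(t+s)=\chi(s)r(t)\qquad\text{for all }t\in\Omega_b\cap(\Omega_b-s).$$

Finitely many translates of $\Omega_b$ always intersect, so $\chi(s+s')=\chi(s)\chi(s')$. Taking $t=0$ shows that $\chi=r$ on $\Omega_b$. Hence $\chi$ is continuous at zero, and $\chi(-s)=\overline{\chi(s)}$ near zero. It follows that $\chi(s)=e^{\mathrm iz_b\cdot s}$ for a real vector $z_b$.

By continuity, $q'(t)=e^{\mathrm iz\cdot t}q(t)$ on $\mathbb R^I$, for some $z\in\mathbb R^I$. The invariance of $r$ makes $z$ orthogonal to $\mathbb R^I\cap V^\perp$, so $z\in V_I=V'_I$. Choose $\tilde z\in V'$ with $\tilde z_I=z$, and replace $(G',Q')$ by $(\tilde z+G',-\tilde z+Q')$. This leaves $F'$ unchanged and gives $q'=q$ on $\mathbb R^I$.

**Step 2: the subspace.** Suppose that some $h\perp V'$ is not orthogonal to $V$. By Step 1,

$$R_h(t)=\omega(t_I)\big[\alpha(t_J)g(t+h)-\beta(t_J)g(t)\big],$$

where

$$\omega(t_I)=q(t_I)q(t_I+h_I),\qquad \alpha(y)=q'(y)q(y+h_J),\qquad \beta(y)=q'(y+h_J)q(y).$$

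Since $I$ determines $V$, there is $v\in\mathbb R^I$ with $v-h\in V^\perp$. Apply Lemma A.1 to the two negligible functions $\omega(t_I+v)R_h(t)$ and $\omega(t_I)R_h(t+v)$, on the set where $\omega(t_I)\omega(t_I+v)\neq0$. Put

$$p(x)=\sum_\xi c_\xi\,\omega(\gamma_\xi)\omega(\gamma_\xi+v)\,e^{\mathrm i\gamma_\xi\cdot x},\qquad f=\widehat{pG}.$$

As in Lemma A.2, $p\ne0$ almost everywhere on $V$, so $f\not\equiv0$. Using $f(t+v)=f(t+h)$, we obtain for all $y\in\mathbb R^J$

$$\alpha(y)f(y+h)=\beta(y)f(y),\qquad \alpha(y)f(y+2h)=\beta(y)f(y+h).$$

Wherever $\alpha(y)\ne0$, these imply

$$f(y)f(y+2h)=f(y+h)^2.$$

The identity extends by continuity to $\mathbb R^J$, and by $V^\perp$-invariance to $\mathbb R^D$.

By the Riemann–Lebesgue lemma, $f(t)\to0$ as the projection of $t$ onto $V$ tends to infinity. So $|f|$ attains a positive maximum at some $t^*$. The identity shows that $|f|$ is also maximal at $t^*+h$, and by induction at $t^*+Nh$ for every $N\ge1$. This contradicts the decay of $f$, because $h\notin V^\perp$. Therefore $V\subset V'$, and $V'=V$ by dimension.

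**Step 3: the remaining noise.** Since $V'=V$, the term singled out by $I_2$ is also $F'$. The argument of Step 1, applied to $I_2$ without the final translation, shows that $q'/q$ is a character on each view in $I_2$. Hence $q'(t)=e^{\mathrm iz\cdot t}q(t)$ on all of $\mathbb R^D$, with $z_{I_1}=0$.

Return to $I=I_1$. For $h\perp V$, (4) now reads

$$R_h(t)=(1-e^{\mathrm iz\cdot h})\,e^{\mathrm iz\cdot t}q(t)q(t+h)\,g(t).$$

Lemma A.2 forces $e^{\mathrm iz\cdot h}=1$ for all $h\perp V$, so $z\in V$. Since $I_1$ determines $V$, we get $z=0$. Thus $Q'=Q$.

**Step 4: the latent measure.** Now $F-F'=q(t_I)q(t_J)\hat\mu(t)$, with $\mu=\pi G-\pi'G'$. By Lemma A.2, $\mu$ is singular. Since $G$ is continuous, $\pi G$ is the absolutely continuous part of $\pi'G'$. ∎

### A.3 Proof of Theorem 1

*Part 1.* Among the terms of both representations, choose one whose space $V$ has the largest dimension. By symmetry we may take it to be $F_1$. Let $I\in\{I_1,I_2\}$. If the space $W$ of another term satisfies $W_I\supset V_I$, then

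$$\dim V=\dim V_I\le\dim W_I\le\dim W\le\dim V,$$

so $W_I=V_I$. By the second part of Assumption A, there is no such term in the first representation and at most one in the second.

Lemma A.3 therefore applies. The matching latent measure is continuous, so the two terms have equal weights and the same laws up to translation. Remove them and repeat; the lemma does not require the weights to sum to one. Evaluating at $t=0$ shows that both sums are exhausted at the same step.

*Part 2.* The spaces $(V_k)_I$ are distinct and all have dimension $d$, so Lemma A.3(a) applies to every $k$. Since $\dim V'_l\le d$, it gives an index $l$ with $(V'_l)_I=(V_k)_I$. Different $k$ give different $l$, so $K'\ge K$.

If $K'=K$, the index is unique for each $k$ and each $I$. Lemma A.3(b) then gives a permutation $\tau$ such that $V'_{\tau(k)}=V_k$ and, after translation, $Q'_{\tau(k)}=Q_k$ and $\pi'_{\tau(k)}G'_{\tau(k)}\ge\pi_kG_k$. Both sets of weights sum to one, so all these inequalities are equalities. ∎

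### A.4 Proof of Proposition 1

*Part 1.* Choose $d$ coordinates that determine $V$. Let $T$ be diagonal, with entries $M$ on these coordinates and $-1$ on the others. For large $M$, the form $x^\top Tx$ is positive definite on $V$. Its signature is $(d,D-d)$, so it is negative definite on $V'=T^{-1}V^\perp$.

Take basis matrices $\Lambda$ of $V$ and $\Lambda'$ of $V'$ with $\Lambda^\top T\Lambda=\mathrm{Id}$ and $\Lambda'^\top T\Lambda'=-\mathrm{Id}$. Since $\Lambda^\top T\Lambda'=0$, we have $T^{-1}=\Lambda\Lambda^\top-\Lambda'\Lambda'^\top$. Hence

$$\Lambda\Lambda^\top+2\,\mathrm{Id}=\Lambda'\Lambda'^\top+(2\,\mathrm{Id}+T^{-1}),$$

and both diagonal parts are positive. This gives the two Gaussian representations. When $D=2d$, a set of $d$ coordinates determines $V^\perp$, and hence $V'$, exactly when its complement determines $V$.

*Part 2.* Take $2K$ points of $(0,1)$. A null vector of their Vandermonde matrix of degree $2K-2$ has alternating signs. Its positive and negative parts give two laws $\sum_k\pi_k\delta_{x_k}$, with disjoint supports of size $K$, that have equal moments up to order $2K-2\ge D$. The two mixtures $\sum_k\pi_k\mathrm{Ber}(x_k)^{\otimes D}$ therefore coincide.

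Convolve both with a continuous law $G$ on a $d$-dimensional subspace that does not contain $\mathbf 1=(1,\dots,1)$. Take $G_k=x_k\mathbf 1+G$ and $Q_k=-x_k\mathbf 1+\mathrm{Ber}(x_k)^{\otimes D}$. The representations are inequivalent, because distinct Bernoulli laws are not translates of each other. ∎

## Appendix B. Proofs in Section 4

### B.1 Proof of Theorem 2

The second inequality holds because $|\hat P-\hat P'|\le2d_{\rm TV}(P,P')$. We prove the first for $\rho$, and in parallel for $\rho_+$ in the symmetric case.

**Step 1: reduction to $D\le2d+2$.** Suppose that the bound holds in dimensions $2d+1$ and $2d+2$, with constant $C_0$ and norm $\|\cdot\|_{[D]}$. For larger $D$, put $\Delta=\|P_\psi-P_{\psi'}\|_*$. For each $j$, there is a permutation $\tau_j$ that matches the parameters on the coordinates $[2d+1]\cup\{j\}$ to within $C_0\Delta$.

By compactness of $\mathcal B$, there is $\eta>0$ such that any two components of an element of $\Psi_0$ differ by at least $\eta$ in some anchor row. If $C_0\Delta<\eta/2$, all the $\tau_j$ therefore coincide, and the bound follows. Otherwise it follows, with a larger constant, from the boundedness of the loss.

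**Step 2: a contradicting sequence.** Let $D\in\{2d+1,2d+2\}$. If the bound fails, there are $\psi_n\in\Psi_0$ and $\psi'_n\in\Psi$ for which the ratio of

$$\Delta_n=\|P_{\psi_n}-P_{\psi'_n}\|_{[D]}$$

to the loss tends to zero. In particular $\Delta_n\to0$. We pass to subsequences freely and usually omit the index $n$ from the parameters.

Both sequences converge, and their limits define the same distribution. By Theorem 1(2), the limits are equivalent. After relabelling, $B_k-B'_k\to0$ for every $k$. In the symmetric case the translations in the equivalence vanish, so also $a_k-a'_k\to0$.

We may assume that the largest discrepancy under this labelling occurs in component 1 and in a fixed row $j>d$. Put $v_n=B_{1,j}-B'_{1,j}$. Put $\epsilon_n=|v_n|$ for the loss $\rho$, and $\epsilon_n=|v_n|+|a_{1,j}-a'_{1,j}|$ for $\rho_+$. Then $\epsilon_n\to0$ and $\Delta_n/\epsilon_n\to0$.

**Step 3: removing the other terms.** Let $j_0=j$ if $j\le2d+1$, and $j_0=d+1$ otherwise. Put

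$$J=[2d+1]\setminus([d]\cup\{j_0\}),\qquad I=[D]\setminus J.$$

Then $J$ consists of $d$ anchors, and $j\in I$.

For a normalized matrix $B$, let $\nu_j(B)=e_j-\sum_{l\le d}B_{jl}e_l$. For any other normalized matrix $\tilde B$, we have $\tilde B^\top\nu_j(B)=\tilde B_j-B_j$. For a small fixed $\delta>0$, put $h_n=\delta\,\nu_j(B'_1)\in\mathbb R^I$. Then $h_n\perp V'_1$ and $B_1^\top h_n=\delta v_n$.

As in Appendix A, write the characteristic functions as sums of terms $F_k$ and $F'_k$, with the offsets absorbed into $q_k$ and $q'_k$. The operator

$$T_nR(t)=q'_1(t_I)R(t+h_n)-q'_1(t_I+h_n)R(t)$$

annihilates $F'_1$. Moreover, $T_n\sum_{k\ge2}(F_k-F'_k)$ is a sum of $m=4(K-1)$ functions $w_l(t_I)\Phi_l(t)$. Each $\Phi_l$ is invariant along a vector $u_l\in\mathbb R^I$ of the form $\nu_{j_0}(B_k)$ or $\nu_{j_0}(B'_k)$, with $k\ge2$. By general position, the limits of these vectors are not orthogonal to the limit of $V_1$.

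Since $\mathcal Q$ is tight, there is $r>0$ such that $\operatorname{Re}\hat Q\ge1/2$ on $[-r,r]$ for all $Q\in\mathcal Q$. Choose $\delta$ so that $|h_n|\le r/3$. Form the grid (2) with base point $t_n\in\mathbb R^I$, $|t_n|\le r/3$, and a fixed $s$. As in Lemma A.1, choose $s$ so that $|\gamma_\xi-t_n|\le r/3$ and the vectors $B_1^\top(\gamma_\xi-t_n)$ have distinct limits.

We still have to choose $t_n$. Let $E_n=\hat P_{\psi_n}-\hat P_{\psi'_n}$. The Gaussian density is bounded below on the ball of radius $r$ in $\mathbb R^I$. Averaging over base points therefore gives a $t_n$ with

$$\sum_\xi\int\Big(|E_n(\gamma_\xi+y)|^2+|E_n(\gamma_\xi+h_n+y)|^2\Big)N_J(dy)=O(\Delta_n^2).$$

Let $(c_\xi)$ be a unit vector solving (3) for this grid. Then

$$\Xi_n(y):=\sum_\xi c_\xi\,T_nF_1(\gamma_\xi+y)=\sum_\xi c_\xi\,T_nE_n(\gamma_\xi+y),$$

and hence

$$\|\Xi_n\|_{L^2(N_J)}=O(\Delta_n).\tag{5}$$

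**Step 4: the surviving term.** Direct substitution gives

$$\Xi_n(y)=\pi_1q_1(y)\int p_n(x)\,e^{\mathrm iy\cdot B_1x}\,H_1(dx),$$

where

$$p_n(x)=\sum_\xi c_\xi\big(\alpha_\xi e^{\mathrm i\delta v_n\cdot x}-\beta_\xi\big)e^{\mathrm i\gamma_\xi\cdot B_1x},$$

$$\alpha_\xi=q'_1(\gamma_\xi)q_1(\gamma_\xi+h_n),\qquad \beta_\xi=q'_1(\gamma_\xi+h_n)q_1(\gamma_\xi).$$

The moduli of $\alpha_\xi$ and $\beta_\xi$ lie in $[4^{-D},1]$. Put

$$\lambda_n=|v_n|+\max_\xi|c_\xi(\alpha_\xi-\beta_\xi)|.$$

We claim that $\epsilon_n=O(\lambda_n)$. This is immediate for $\rho$. In the symmetric case, the characteristic functions of the laws in $\mathcal Q$ are positive on $[-r,r]$. So $\alpha_\xi/\beta_\xi$ has argument

$$(a_1-a'_1)\cdot h_n=\delta(a_{1,j}-a'_{1,j}).$$

Thus $|\alpha_\xi-\beta_\xi|\ge4^{-D}\big|\sin\big(\delta(a_{1,j}-a'_{1,j})\big)\big|$ for every $\xi$. Since $(c_\xi)$ is a unit vector of fixed length, the claim follows. Consequently $\Delta_n/\lambda_n\to0$.

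Along a subsequence, $c_\xi$, $\alpha_\xi$ and $\gamma_\xi$ converge, and

$$v_n/\lambda_n\to v,\qquad c_\xi(\alpha_\xi-\beta_\xi)/\lambda_n\to\zeta_\xi,\qquad |v|+\max_\xi|\zeta_\xi|=1.$$

From here on, symbols without the index $n$ denote limits. Since $v_n\to0$, the functions $p_n/\lambda_n$ converge locally uniformly to

$$p(x)=\sum_\xi\big(\mathrm i\delta c_\xi\alpha_\xi\,v\cdot x+\zeta_\xi\big)e^{\mathrm i\gamma_\xi\cdot B_1x}.$$

They are also bounded by a constant times $1+|x|$.

The frequencies $B_1^\top\gamma_\xi$ are distinct. If $v\neq0$, some linear coefficient is nonzero, and if $v=0$, some $\zeta_\xi$ is nonzero. Hence $p$ is a nonzero analytic function on $\mathbb R^d$.

The latent laws converge in $W_1$, so $\Xi_n/\lambda_n$ converges pointwise to

$$\pi_1\,q_1(y)\,\widehat{pH_1}(B_1^\top y).$$

By (5) and Fatou's lemma, this continuous function vanishes on $\mathbb R^J$. Now $\pi_1\ge\kappa$, the function $q_1$ is nonzero on a dense set, and $B_1^\top$ maps $\mathbb R^J$ onto $\mathbb R^d$. Therefore $pH_1=0$. This is impossible, because $H_1\in\mathcal H_0$ is absolutely continuous. ∎

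### B.2 Proof of Theorem 3

For any $P$ and $S$, we have $\mathbb E\|\mathbb P_n-P\|_S^2\le1/n$. Changing one observation changes this norm by at most $2/n$. The bounded differences inequality and a union bound give

$$\Pr\big(\|\mathbb P_n-P\|_*>n^{-1/2}+u\big)\le De^{-nu^2/2}.\tag{6}$$

By the definition of $\hat\psi$, we have $\|P_{\hat\psi}-P_\psi\|_*\le2\|\mathbb P_n-P_\psi\|_*$. Part 1 follows from Theorem 2.

For fixed $D$, (6) and the Borel–Cantelli lemma show that, almost surely, every limit point $\psi'$ of $\hat\psi$ satisfies $\|P_{\psi'}-P_\psi\|_*=0$. Apply Theorem 1(2) on each set $[2d+1]\cup\{j\}$. The anchor rows force a common labelling, and part 2 follows.

For part 3, fix the anchor rows in $\mathcal B$, equal weights, zero offsets, standard Gaussian noise, and one latent law in $\mathcal H_0$ with a finite second moment. Let $\psi_0$ have all non-anchor rows equal to zero. Form $M=2(D-2d-1)\ge2$ alternatives by setting the first entry of one non-anchor row of $B_1$ to $\pm\delta$.

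These parameters are pairwise at distance at least $\min(\delta,\eta)$, with $\eta$ as in Appendix B.1. Conditioning on the label and on $Y$ bounds the divergence of each alternative from $P_{\psi_0}$ by $\delta^2\,\mathbb EY_1^2/2$.

Take $\delta=c\sqrt{(\log M)/n}$, with $c$ small enough that all $n$-sample divergences are at most $(\log M)/10$. Under this condition, Theorem 2.5 of Tsybakov (2009) states that every estimator errs by at least half the minimal separation, under one of the hypotheses, with probability bounded below by a universal constant. Since $\log M$ is at least a constant times $\log D$, part 3 follows. ∎

### B.3 Proof of Proposition 2

We match moments, as in Wu and Yang (2020). With $L_l$ the Legendre polynomials, let

$$\ell_m(x)=\sum_{l\le m}\tfrac{2l+1}2L_l(0)L_l(x).$$

Then $\int_{-1}^1f\ell_m=f(0)$ for every polynomial $f$ of degree at most $m$, and $|\ell_m|\le(m+1)^2/2$ on $[-1,1]$. Put $\delta=1/(8(m+1)^2)$.

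Fix the loadings, zero offsets and standard Gaussian noise. Under the first hypothesis, $\pi_1H_1$ and $\pi_2H_2$ both have density $1/4$ on $[-1,1]$. Under the second, their densities are $1/4\pm\delta\ell_m$. Both hypotheses lie in $\Psi_0$, and their smaller weights differ by $\delta$.

Both lines pass through the origin, so the difference $\mu$ of the two noiseless laws annihilates all polynomials of degree at most $m$. It has total variation norm at most $1$ and is supported in a ball of fixed radius $R$. With $\phi$ the standard Gaussian density,

$$\|\mu\star\phi\|_{L^1}^2\le\int\frac{(\mu\star\phi)^2}{\phi}=\iint e^{x\cdot x'}\mu(dx)\mu(dx')\le\sum_{l>m}\frac{R^{2l}}{l!}.$$

For $m=\lceil3\log n/\log\log n\rceil$, the right side is $n^{-3+o(1)}$. The total variation distance between the two $n$-sample laws thus tends to zero, and the two-point bound gives the claim. ∎

### B.4 Proof of Theorem 4

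We follow the testing argument of Ghosal, Ghosh and van der Vaart (2000). Let $\Lambda_\psi$ be the likelihood ratio of the sample under $\psi$ against $\psi_0$. Let $\Pi_0$ be the normalized restriction of $\Pi$ to the Kullback–Leibler ball in the statement. Jensen's inequality gives

$$\int\Lambda_\psi\,d\Pi\ge e^{-n\epsilon_n^2-Z},\qquad Z=\int\log^+(1/\Lambda_\psi)\,d\Pi_0.$$

Since $\mathbb E\log^+\Lambda_\psi\le\mathbb E\Lambda_\psi\le1$, we have $\mathbb EZ\le n\epsilon_n^2+1\le2n\epsilon_n^2$. So $Z\le2M_nn\epsilon_n^2$ with probability at least $1-1/M_n$.

Let $\mathcal E$ be the event $\|\mathbb P_n-P_{\psi_0}\|_*\le M_n\epsilon_n/(2C)$. By (6), its probability under $\psi_0$ tends to one. If $\rho(\psi,\psi_0)>M_n\epsilon_n$, Theorem 2 shows that $\|\mathbb P_n-P_\psi\|_*>M_n\epsilon_n/(2C)$ on $\mathcal E$. By (6) again, $\mathcal E$ has probability at most $e^{-cM_n^2n\epsilon_n^2}$ under $\psi$, for some $c>0$ and all large $n$.

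By Fubini's theorem, the expected posterior mass of $\{\rho(\psi,\psi_0)>M_n\epsilon_n\}$ is at most

$$o(1)+\exp\big\{(1+2M_n-cM_n^2)\,n\epsilon_n^2\big\},$$

which tends to zero. The proof for $\rho_+$ is the same. ∎
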